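# Multiplicity-free Jacquet modules from a symmetric factorization of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Gourevitch proved that the Jacquet functor from $\mathrm{GL}_{n+k}(F)$ to $\mathrm{GL}_n(F)\times \mathrm{GL}_k(F)$ is multiplicity free when $k\le 2$ and $F$ is finite or non-Archimedean local. We give a short proof, uniform in $F$. It rests on a block-triangular version of Frobenius's theorem that every square matrix is a product of two symmetric matrices. That version comes down to one linear equation in three unknowns.

## 1. Introduction

Let $G=\mathrm{GL}_{n+k}(F)$. Let $P=MU$ be the subgroup of block upper triangular matrices, with Levi factor $M=\mathrm{GL}_n(F)\times\mathrm{GL}_k(F)$ and unipotent radical $U$. Write $\bar p\in M$ for the block diagonal part of $p\in P$, and $g^t$ for the transpose of $g$. Representations are smooth and complex, and $J(\pi)$ is the space of $U$-coinvariants of $\pi$.

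**Theorem 1** (Aizenbud–Gourevitch [AG]). *Let $F$ be a finite field or a non-Archimedean local field of any characteristic, and let $k\in\{1,2\}$. For all irreducible representations $\pi$ of $G$ and $\rho$ of $M$,*
$$\dim\operatorname{Hom}_M(J(\pi),\rho)\le 1 .$$

We deduce it from the following statement.

**Theorem 2.** *Let $F$ be any field and let $k\le 2$. For every $g\in G$ there is $p\in P$ such that both $\bar p$ and $pg$ are symmetric.*

For $k=0$ this is Frobenius's theorem [Fr, TZ] for invertible matrices.

### Previous proofs

The only earlier proof I know that treats all cases of Theorem 1 together is the original one. It uses the Gelfand–Kazhdan method in four stages.

1. It represents right exact functors by bimodules, and so replaces $J$ by a representation of $G\times M$ [AG, §2.3, Appendix A].
2. It applies a Gelfand–Kazhdan criterion to spaces of exact sequences. This reduces the theorem to showing that certain pairs of matrices $(A,B)$ with $AB=BA=0$ are conjugate to $(A^t,B^t)$ [AG, §§2.4, 4].
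3. After an induction, it uses the Deligne filtration to determine the image of the centralizer of $A$ in $\mathrm{GL}(\ker A)\times\mathrm{GL}(\operatorname{coker}A)$ [AG, §§2.6, 5].
4. It concludes with a Key Lemma on the orbits of this image, a computation left to the reader.

There are other routes in special cases. For finite $F$, one can use the classification of irreducible representations and Pieri's rule [Z2]. For finite $F$ and $k=1$, Goryachko [Go] gave an elementary proof.

For local $F$, Lapid and Mínguez [LM], adapting [KKKO], show that the parabolically induced representation $\rho_1\times\rho_2$ has irreducible socle whenever $\rho_1$ and $\rho_2\times\rho_2$ are irreducible. Together with Zelevinsky's irreducibility criteria [Z1], this gives a stronger form of the local case. That route needs the theory of intertwining operators, and its conclusion is false over finite fields.

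### What is new

The new contributions are Theorem 2, which I have not found in the literature, and its proof by a dimension count.

From [AG] I keep the Gelfand–Kazhdan method, the use of pairs $(A,B)$, and the reduction to nilpotent $A$. In [AG] one then fixes a bilinear form adapted to $A$ and moves $B$ by the centralizer of $A$, which is an orbit problem. Here we fix $A$ and $B$ and solve for a *symmetric* form adapted to both, which is a linear problem. This removes stages 3 and 4: there is no induction, filtration, centralizer or orbit computation. It also gives more, since the matrix conjugating $(A,B)$ to $(A^t,B^t)$ is symmetric.

Theorem 2 then lets us run the Gelfand–Kazhdan argument directly on $G$. So the functors, sheaves and spaces of exact sequences of stages 1 and 2 are not needed either. The complete proof is §§2–3.

### What is quoted

We use no result proved in [AG]. We use the basic facts that irreducible representations of $G$ and $M$ are admissible and satisfy Schur's lemma, and that outer tensor products of such representations are irreducible [BZ]. We also use two classical theorems, both of which [AG] uses as well. A *distribution* on $X$ is a linear functional on $C_c^\infty(X)$.

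**(A)** ([GK]; [BZ, Theorems 6.10, 6.13, 6.15].) *Let a linear algebraic group act on a variety, all defined over $F$, and let $H$ and $X$ be their sets of $F$-points. Let $\sigma$ be an involution of the variety, defined over $F$, that normalizes the action of $H$ and preserves every $H$-orbit in $X$. Then every $H$-invariant distribution on $X$ is $\sigma$-invariant.*

**(B)** ([GK]; [BZ, Theorem 7.3].) *If $\pi$ is an irreducible representation of a product of general linear groups over $F$, then its smooth dual is isomorphic to $g\mapsto\pi((g^t)^{-1})$.*

Neither statement involves the condition $k\le2$. For finite $F$, (A) is trivial, and (B) follows by comparing characters, since every matrix is conjugate to its transpose.

## 2. Proof of Theorem 2

In this section $F$ is any field and $E$ is a finite-dimensional $F$-vector space. For $A\in\operatorname{End}E$, call a bilinear form $Q$ on $E$ *$A$-symmetric* if it is symmetric and $Q(Au,v)=Q(u,Av)$ for all $u,v$. We regard $E$ as an $F[T]$-module with $T$ acting by $A$, and write $[u]_j$ for the coefficient of $T^j$ in a polynomial $u$.

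**Lemma 3** (Frobenius). *Every $A\in\operatorname{End}E$ has a nondegenerate $A$-symmetric form.*

*Proof.* By taking orthogonal sums we may assume $E=F[T]/(r)$, with $r$ of degree $d$. Put $Q(u,v)=[uv \bmod r]_{d-1}$. This form is $A$-symmetric. Its Gram matrix in the basis $1,T,\dots,T^{d-1}$ has ones on the antidiagonal and zeros above it, so it is invertible. ∎

**Lemma 4.** *Let $A,B\in\operatorname{End}E$ satisfy $BA=0$, $\operatorname{im}B=\ker A$ and $\dim\ker A\le2$. Then some nondegenerate form on $E$ is both $A$-symmetric and $B$-symmetric.*

*Proof.* For an $A$-symmetric form $Q$, put
$$Q_B(u,v)=Q(Bu,v).$$
Since $BA=AB=0$, this vanishes if $u$ or $v$ lies in $AE$. So $Q_B$ is a bilinear form on $E/AE$, a space of dimension $\dim\ker A$. The form $Q$ is $B$-symmetric exactly when $Q_B$ is symmetric. If $\dim\ker A\le1$ this is automatic, and Lemma 3 finishes the proof. So assume $\dim\ker A=2$.

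Write $E=E_0\oplus E_1$, with $A$ nilpotent on $E_0$ and invertible on $E_1$. Then $BE_1=BAE_1=0$ and $BE_0=\ker A\subset E_0$. Lemma 3 takes care of $E_1$, so we may assume
$$E=F[T]/(T^a)\oplus F[T]/(T^b),\qquad a\ge b\ge1 .$$

*One equation in three unknowns.* For $(x,y,z)\in F^3$ define
$$Q(u,v)=x\,[u_1v_1]_{a-1}+y\,[u_1v_2+u_2v_1]_{b-1}+z\,[u_2v_2]_{b-1}.$$
This form is well defined because $a\ge b$, and it is $A$-symmetric. The vectors $w_1=(T^{a-1},0)$ and $w_2=(0,T^{b-1})$ lie in $\ker A=\operatorname{im}B$, and
$$x=Q(w_1,(1,0)),\qquad y=Q(w_2,(1,0)),\qquad z=Q(w_2,(0,1)).$$
Hence the linear map $(x,y,z)\mapsto Q_B$ is injective. Symmetry of a bilinear form on the plane $E/AE$ is one linear equation. So the symmetric forms among the $Q_B$ make up a space $L$ of symmetric $2\times2$ matrices with $\dim L\ge2$.

*Some solution is nondegenerate.* Suppose every matrix in $L$ were singular. Since $\dim L\ge 2$, some nonzero matrix in $L$ has upper left entry $0$. Being symmetric and singular, it equals $\operatorname{diag}(0,d)$ with $d\neq0$. Likewise $L$ contains $\operatorname{diag}(c,0)$ with $c\ne0$. Their sum is invertible, a contradiction.

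So we can choose $Q$ with $Q_B$ symmetric and nondegenerate on $E/AE$. The radical of $Q$ is stable under the nilpotent operator $A$. If it were nonzero, it would therefore contain a nonzero vector $Bu\in\ker A$. Then $Q_B(u,\cdot)=0$, so $u\in AE$, and so $Bu=0$, a contradiction. Thus $Q$ is nondegenerate. ∎

*Proof of Theorem 2.* Let $e=\operatorname{diag}(I_n,0)$ and $e'=\operatorname{diag}(0,I_k)$, and put
$$A=g^{-1}e,\qquad B=e'g .$$
Then $BA=0$, and $\operatorname{im}B=\operatorname{im}e'=\ker A$ has dimension $k$. The Gram matrix $s$ of the form given by Lemma 4 is invertible, and $s$, $sA$, $sB$ are symmetric.

Put $p=sg^{-1}$, with blocks $p_{ij}$. Then $pg=s$ is symmetric, and so are
$$sA=pe=\begin{pmatrix}p_{11}&0\\ p_{21}&0\end{pmatrix}
\qquad\text{and}\qquad
(g^{-1})^t(sB)g^{-1}=p^te'=\begin{pmatrix}0&p_{21}^t\\ 0&p_{22}^t\end{pmatrix}.$$
Hence $p_{21}=0$, and $p_{11}$ and $p_{22}$ are symmetric. ∎

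## 3. Proof of Theorem 1

Let $V$ and $W$ be the spaces of $\pi$ and $\rho$. By (B), each carries a nondegenerate bilinear form that identifies it with its smooth dual and satisfies
$$\langle gv,w\rangle=\langle v,g^tw\rangle, \tag{1}$$
for $g$ in $G$ or $M$ respectively. The form $(v,w)\mapsto\langle w,v\rangle$ on $V$ also satisfies (1). By Schur's lemma, $\langle w,v\rangle=\varepsilon\langle v,w\rangle$ on $V$ for a fixed sign $\varepsilon$.

Let $G\times G$ act on $G$ by $(g,h)\cdot x=gxh^t$, and consider the algebraic subgroup
$$H=\{(p,q)\in P\times P:\ \bar p^{\,t}\,\bar q=1\}.$$

**Step 1. Every $H$-invariant distribution on $G$ is invariant under transposition.**

We have $((p,q)\cdot x)^t=(q,p)\cdot x^t$, and $H$ is stable under exchanging $p$ and $q$. So transposition normalizes the action of $H$.

Given $g\in G$, take $p$ as in Theorem 2. Since $\bar p$ is symmetric, $(p,p^{-1})\in H$. Since $pg=g^tp^t$,
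$$g^t=(p,p^{-1})\cdot g .$$
So transposition preserves every $H$-orbit, and (A) applies.

**Step 2. Every $H$-invariant linear functional $\beta$ on $V\otimes V$ satisfies $\beta(v\otimes w)=\varepsilon\,\beta(w\otimes v)$.**

Embed $V\otimes V$ in $\operatorname{End}V$ by letting $v\otimes w$ be the operator $u\mapsto\langle w,u\rangle v$. Then (1) and the definition of $\varepsilon$ give
$$\pi(g)\,(v\otimes w)\,\pi(h^t)=gv\otimes hw, \tag{2}$$
$$\langle (v\otimes w)u,\,u'\rangle=\varepsilon\,\langle u,\,(w\otimes v)u'\rangle. \tag{3}$$

For $f\in C_c^\infty(G)$, the operator $\pi(f)=\int_G f(x)\pi(x)\,dx$ lies in $V\otimes V$. Indeed, $f$ is bi-invariant under some compact open subgroup $K$. So $\pi(f)$ maps into the finite-dimensional space $V^K$, and its coordinates are $K$-invariant functionals, hence of the form $\langle w,\cdot\rangle$.

The map $C_c^\infty(G)\to V\otimes V$, $f\mapsto\pi(f)$, is nonzero, and it is $G\times G$-equivariant by (2). It is onto because $V\otimes V$ is irreducible. By equivariance, $f\mapsto\beta(\pi(f))$ is an $H$-invariant distribution. Step 1 therefore gives
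$$\beta(\pi(f))=\beta(\pi(f^t)),\qquad\text{where } f^t(x)=f(x^t).$$

Now choose $f$ with $\pi(f)=v\otimes w$. Transposition preserves Haar measure, so (1) gives $\langle\pi(f)u,u'\rangle=\langle u,\pi(f^t)u'\rangle$. Comparing with (3), we get $\pi(f^t)=\varepsilon\,w\otimes v$. This proves the claim.

**Step 3. Conclusion.**

The space $\operatorname{Hom}_M(J(\pi),\rho)$ consists of the linear maps $\phi:V\to W$ with $\phi(pv)=\bar p\,\phi(v)$ for all $p\in P$. Let $\phi$ and $\psi$ be two such maps, with $\phi\neq0$. Then $\phi$ is onto, because $\rho$ is irreducible. For $(p,q)\in H$,
$$\langle\phi(pv),\psi(qw)\rangle=\langle\phi v,\ \bar p^{\,t}\bar q\,\psi w\rangle=\langle\phi v,\psi w\rangle .$$
So Step 2 applies to $\beta(v\otimes w)=\langle\phi v,\psi w\rangle$, and
$$\langle\phi v,\psi w\rangle=\varepsilon\,\langle\phi w,\psi v\rangle\qquad\text{for all }v,w\in V .$$
If $\phi v=0$, it follows that $\psi v$ is orthogonal to $\phi(V)=W$, so $\psi v=0$. Hence $\psi=c\circ\phi$ for some $c\in\operatorname{End}_M(W)$. By Schur's lemma, $c$ is a scalar. ∎

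## 4. Remarks

**The other formulations in [AG].** These follow formally, as in [AG, §3].

- Every irreducible representation $\Pi$ of $G\times M$ has the form $\pi\otimes\tilde\rho$, where the tilde denotes the smooth dual. We have $\operatorname{Hom}_P(\Pi,\mathbb C)=\operatorname{Hom}_M(J(\pi),\rho)$. So $(G\times M,P)$ is a Gelfand pair.
- Let $\mathcal H(G/U)$ be the space of smooth compactly supported measures on $G/U=(G\times M)/P$. Frobenius reciprocity gives $\operatorname{Hom}_{G\times M}(\mathcal H(G/U),\Pi)=\operatorname{Hom}_P(\tilde\Pi,\mathbb C)$. So $\mathcal H(G/U)$ is multiplicity free.
- For $k=1$, the group $M$ is the direct product of $\mathrm{GL}_n(F)$ and the centre of $G$, which acts on $\pi$ by scalars. So $J(\pi)$ is multiplicity free already for $\mathrm{GL}_n(F)$.

**The hypothesis $k\le2$.** It is used only in Lemma 4. For finite $F$ and $n,k\ge3$, the conclusion of Theorem 1 is false [AG, §6]. By §3, the conclusion of Theorem 2 is then false too.

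**Modular coefficients.** For finite $F$, the proof works unchanged for representations over any algebraically closed field, of any characteristic, with integrals read as sums. Statement (A) is still trivial. Statement (B) still holds because simple modules over an algebraically closed field are determined by their traces.
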